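\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}
\title[Zeros of skew-growth functions]{Zeros of skew-growth functions of dual Artin monoids via a first order operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishibe and Saito proved that the skew-growth function of a dual Artin monoid of finite type and rank $l$ has $l$ simple zeros in $(0,1]$, and that its smallest zero decreases to $0$ along the series $A_l$, $B_l$ and $D_l$. We give a short proof of both statements. In all three series, the function of rank $l$ arises from a function of rank $l-1$ by an operator $u\mapsto(1-at)u+ct(1-t)u'$. The position of the zeros and their monotonicity are then read from a single partial fraction expansion. No theory of orthogonal polynomials is needed.
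\end{abstract}

\section{Introduction}

We are concerned with the zeros of the {\it skew-growth function} (\cite{Sa}) of a {\it dual Artin monoid} (\cite{Be})\footnote{Bessis's name for it is {\it dual braid monoid}. We follow the terminology of \cite{IS}.}. Let us fix the notation. Let $W$ be an irreducible finite Coxeter group of type $P$ and rank $l$, so that $P$ is one of
\[
A_l\ (l\ge1),\ \ B_l\ (l\ge2),\ \ D_l\ (l\ge4),\ \ E_6,\ E_7,\ E_8,\ F_4,\ G_2,\ H_3,\ H_4,\ I_2(p)\ (p\ge3).
\]
The dual Artin monoid $G_P^{dual+}$ has a set $\mathbf T$ of generators in bijection with the reflections of $W$, and its relations are quadratic (see Appendix II). Word length therefore defines a degree. Least common multiples exist in this monoid, and its skew-growth function is the polynomial
\begin{equation}\label{def}
N_P(t):=\sum_{J\subset\mathbf T}(-1)^{\#J}\,t^{\deg\lcm(J)} .
\end{equation}
Up to sign, its coefficients are the face numbers of the positive part of the cluster complex of type $P$. These numbers are known (\cite{Ar,AT,Ch}), and we list the resulting formulae in {\bf Tables A} and {\bf B} of Appendix I.

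Ishibe and Saito formulated the following statements as their Conjectures 2 and~3, and proved them (\cite{IS}, Theorems 4.1, 5.1 and 6.1).\footnote{Their Conjecture 1, on irreducibility over $\mathbb Z$, is left open in \cite{IS}, and we do not consider it.}

\medskip\noindent
{\bf Conjecture 2.} For every type $P$ of rank $l$, the polynomial $N_P$ has $l$ zeros in $(0,1]$. They are all simple, and one of them is $t=1$.

\smallskip\noindent
{\bf Conjecture 3.} Along each of the series $A_l$, $B_l$, $D_l$, the smallest zero of $N_P$ is decreasing in $l$ and has limit $0$.

\medskip
Their proof for types $A_l$ and $B_l$ passes through Rodrigues type formulae to Jacobi polynomials, and then uses the reality, interlacing and density of the zeros of these. The hard case is $D_l$. There they count the zeros of high derivatives of an auxiliary polynomial, by evaluating derivatives at $t=1/2$ in four cases according to $l \bmod 4$, and they treat the smallest zero by a separate argument. For the remaining types they compute Sturm sequences.

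The aim of this note is a simpler proof of both statements, in which $D_l$ is no harder than $A_l$ or $B_l$. It goes as follows. In \S2 we show that one first order operator, with suitable values of its two parameters, takes $N_{A_{l-1}}$ to $N_{A_l}$, and takes $N_{B_{l-1}}$ to either of $N_{B_l}$ and $N_{D_l}$. In \S3 we show that this operator adds one simple zero in $(0,1)$, and that the smallest zero moves to the left as the parameters grow. Conjecture 2 for the three series follows by induction, and a small table of values settles the other types. In \S4 the same lemma gives the monotonicity in Conjecture 3, and the limit is read from the coefficient of $t$. Appendices I and II record the explicit formulae and their sources. These formulae are the only outside input to \S\S2--4. As in \cite{IS}, the proof goes through the classification.

\begin{remark}
The closest earlier step is the identity \cite[(6.4)]{IS},
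\[
N_{D_l}=\tfrac{l-2}{2l-1}\,N_{B_l}+\big(\tfrac{l+1}{2l-1}-t\big)N_{B_{l-1}},
\]
which is used there only to place the smallest zero of $N_{D_l}$ between those of $N_{B_l}$ and $N_{B_{l-1}}$. We found \eqref{recD} by eliminating $N_{B_l}$ from it, but we shall prove \eqref{recD} directly. The relations \eqref{recA} and \eqref{recB} are forms of a classical differentiation formula for Jacobi polynomials (\cite[\S4.5]{Sz}). Part i) of Lemma \ref{key} is a standard interlacing argument; see Liu and Wang \cite{LW} for a general criterion and its history.
\end{remark}

\begin{remark}
For the {\it whole} cluster complex, whose face polynomial differs from $N_P$, the reality of the zeros in type $D_l$ is due to Br\"and\'en \cite{Br}, who also compares $D_l$ with $B_{l-1}$. Chen, Yang and Zhang \cite{CYZ} reproved it by the criterion of \cite{LW}. Ishibe \cite{I} reproved it by an analogue of the identity above, together with the interlacing of Legendre polynomials and a symmetry $t\mapsto 1-t$ which $N_{D_l}$ does not have.
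\end{remark}

\section{First order recurrence relations for types $A_l$, $B_l$ and $D_l$}

In this section we relate the skew-growth functions of consecutive ranks. For real numbers $a,c$ and a polynomial $u$, put
\[
\Lambda_{a,c}\,u:=(1-at)\,u+c\,t(1-t)\,u' .
\]
We set $N_{B_1}:=1-t=N_{A_1}$, in agreement with Table A.

\begin{theorem}\label{rec}
The following relations hold, the first two for $l\ge2$ and the third for $l\ge4$:
\begin{align}
N_{A_l}&=\Lambda_{a,c}\,N_{A_{l-1}}, & a&=\frac{2l}{l+1}, & c&=\frac{2}{l+1},\label{recA}\\
N_{B_l}&=\Lambda_{a,c}\,N_{B_{l-1}}, & a&=\frac{2l-1}{l}, & c&=\frac{2l-1}{l(l-1)},\label{recB}\\
N_{D_l}&=\Lambda_{a,c}\,N_{B_{l-1}}, & a&=\frac{2l-2}{l}, & c&=\frac{l-2}{l(l-1)}.\label{recD}
\end{align}
In each of them $a>1$ and $c>0$.
\end{theorem}

\begin{proof}
Both sides have constant term $1$ and degree at most $l$, so we compare the coefficients of $(-t)^k$ for $1\le k\le l$. If $u=\sum q_k(-t)^k$, this coefficient in $\Lambda_{a,c}u$ is
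\begin{equation}\label{coef}
(1+ck)\,q_k+\big(a+c(k-1)\big)\,q_{k-1}.
\end{equation}

\noindent
Type $A_l$: Put $w=\frac{(l+k-1)!}{(l-k)!\,k!\,(k+1)!}$. For $u=N_{A_{l-1}}$, Table A gives $q_k=(l-k)w$ and $q_{k-1}=\frac{k(k+1)}{l+k-1}w$. Then \eqref{coef} equals
\[
\frac{w}{l+1}\big\{(l+1+2k)(l-k)+2k(k+1)\big\}=(l+k)\,w,
\]
which is the coefficient in $N_{A_l}$.

\smallskip\noindent
Types $B_l$ and $D_l$: Put $w=\frac{(l+k-3)!}{(l-k)!\,k!\,k!}$. For $u=N_{B_{l-1}}$, Table A gives
\[
q_k=(l-1)(l-k)(l+k-2)\,w,\qquad q_{k-1}=(l-1)k^2\,w .
\]
For arbitrary $a$ and $c$, the expression \eqref{coef} therefore equals
\begin{equation}\label{quad}
(l-1)\Big\{l(l-2)+\big(2+c\,l(l-2)\big)k+(a+c-1)k^2\Big\}\,w .
\end{equation}
By Table A, the coefficients in $N_{B_l}$ and $N_{D_l}$ are respectively
\begin{align*}
l(l+k-1)(l+k-2)\,w&=\big\{l(l-1)(l-2)+l(2l-3)k+lk^2\big\}\,w,\\
\big\{l(l-1)(l+k-2)+(l-2)k(k-1)\big\}\,w&=\big\{l(l-1)(l-2)+(l^2-2l+2)k+(l-2)k^2\big\}\,w .
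\end{align*}
Substituting the parameters of \eqref{recB} into \eqref{quad} gives the first of these, and substituting those of \eqref{recD} gives the second.
\end{proof}

\section{Proof of Conjecture 2}

For $n\ge1$, let $\Zc_n$ be the set of real polynomials $u$ of degree $n$ with $u(0)=1$ and $u(1)=0$ that have $n$ distinct zeros in $(0,1]$. These zeros are necessarily simple. We write $\tau(u)$ for the smallest one. In this notation, Conjecture 2 reads as follows.

\begin{theorem}\label{roots}
For every finite type $P$ of rank $l$, we have $N_P\in\Zc_l$.
\end{theorem}

We first describe the effect of $\Lambda_{a,c}$ on zeros.

\begin{lem}\label{key}
Let $u\in\Zc_n$, $a>1$ and $c>0$.

{\rm i)} We have $\Lambda_{a,c}u\in\Zc_{n+1}$ and $\tau(\Lambda_{a,c}u)<\tau(u)$.

{\rm ii)} If $\tilde a>a$ and $\tilde c>c$, then $\tau(\Lambda_{\tilde a,\tilde c}u)<\tau(\Lambda_{a,c}u)$.
\end{lem}

\begin{proof}
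Let $x_1<\dots<x_n=1$ be the zeros of $u$, and put $x_0=0$. Since $u'/u=\sum_i 1/(t-x_i)$, we have
\begin{equation}\label{pf}
R_{a,c}(t):=\frac{\Lambda_{a,c}u}{t(1-t)\,u}=\frac1t+\frac{a-1}{t-1}+\sum_{i=1}^n\frac{c}{t-x_i}.
\end{equation}
The poles are $x_0,\dots,x_n$, and all residues are positive. So on each of the $n$ intervals $(x_{i-1},x_i)$, the function $R_{a,c}$ decreases strictly from $+\infty$ to $-\infty$, and vanishes at one point $y_i$. The polynomial $\Lambda_{a,c}u$ has degree at most $n+1$, takes the value $1$ at $t=0$, and vanishes at $y_1,\dots,y_n$ and at $1$. Hence it lies in $\Zc_{n+1}$, and its smallest zero is $y_1<x_1$. This proves i).

At $t=y_1$, the numbers $1/(t-1)$ and $1/(t-x_i)$, $1\le i\le n$, are negative. Thus $R_{\tilde a,\tilde c}(y_1)<R_{a,c}(y_1)=0$, and the zero of $R_{\tilde a,\tilde c}$ in $(0,x_1)$ lies to the left of $y_1$. This proves ii).
\end{proof}

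\begin{proof}[Proof of Theorem \ref{roots}]
{\bf Case I: types $A_l$, $B_l$ and $D_l$.}
We have $N_{A_1}=N_{B_1}=1-t\in\Zc_1$. By \eqref{recA}, \eqref{recB} and Lemma \ref{key} i), induction on $l$ gives $N_{A_l},N_{B_l}\in\Zc_l$. Applying the lemma to \eqref{recD} then gives $N_{D_l}\in\Zc_l$.

\medskip\noindent
{\bf Case II: the remaining types.}
Write $N_P=(1-t)\widehat N_P$ as in Table B. It suffices to find $l-1$ distinct zeros of $\widehat N_P$ in $(0,1)$. For $I_2(p)$, which includes $G_2=I_2(6)$, the zero is $1/(p-1)$. For the six other types, the following table gives the integer $s^{l-1}\widehat N_P(r/s)$ at some reduced fractions $r/s$.
\[
\begin{array}{c|rrrrrrrr}
r/s & 0 & 1/10 & 1/4 & 1/3 & 1/2 & 2/3 & 4/5 & 1\\ \hline
H_3 & 1 &          & -19  &       &     &       &        & 8\\
F_4 & 1 &          & -58  &       & 6   &       &        & -10\\
H_4 & 1 &          & -120 &       & 36  &       &        & -42\\
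E_6 & 1 & -52918   & 86   &       & -6  &       & 1593   & -7\\
E_7 & 1 & -653249  & 1735 &       & -17 & 385   & -12959 & 16\\
E_8 & 1 & -3403862 & 3130 & -1400 & 90  & -1795 & 58737  & -44
\end{array}
\]
Each row has $l$ entries of alternating sign, so the intermediate value theorem provides the $l-1$ zeros.
\end{proof}

\section{Proof of Conjecture 3}

In this section we write $\tau_P:=\tau(N_P)$, and prove Conjecture 3 in the following form.

\begin{theorem}\label{smallest}
For each of the series $P_l=A_l,\ B_l,\ D_l$, we have
\[
0<\tau_{P_{l+1}}<\tau_{P_l}\le\frac{2}{l+1}.
\]
In particular, $\tau_{P_l}$ decreases strictly to $0$.
\end{theorem}

\begin{proof}
{\bf I. Monotonicity.}
For $A_l$ and $B_l$, apply Lemma \ref{key} i) to \eqref{recA} and \eqref{recB}. For $D_l$, note that \eqref{recB} and \eqref{recD} act on the same polynomial $N_{B_{l-1}}$, and that both parameters are larger in \eqref{recB}. The two parts of the lemma thus give $\tau_{B_l}<\tau_{D_l}<\tau_{B_{l-1}}$ for all $l\ge4$. Hence $\tau_{D_{l+1}}<\tau_{B_l}<\tau_{D_l}$.

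\medskip\noindent
{\bf II. The upper bound.}
By Theorem \ref{roots}, $N_{P_l}=\prod_{i=1}^l(1-t/x_i)$ with all $x_i\ge\tau_{P_l}>0$. So $\sum_i 1/x_i$ is the coefficient of $-t$, which by Table A is $l(l+1)/2$, $l^2$ or $l(l-1)$ for $A_l$, $B_l$ or $D_l$ respectively. In every case
\[
\frac{l}{\tau_{P_l}}\ \ge\ \sum_{i=1}^l\frac1{x_i}\ \ge\ \frac{l(l+1)}2 . \qedhere
\]
\end{proof}

\section{Appendix I}

The two tables below contain the same polynomials as \cite[Appendix I]{IS}. In Table B we have divided out the factor $1-t$, that is, we list $\widehat N_P=N_P/(1-t)$.

\bigskip
\centerline{\bf Table A}
\begin{align*}
N_{A_l}(t)&=\sum_{k=0}^l\frac1l\binom lk\binom{l+k}{k+1}(-t)^k,\\
N_{B_l}(t)&=\sum_{k=0}^l\binom lk\binom{l+k-1}{k}(-t)^k,\\
N_{D_l}(t)&=\sum_{k=0}^l\left\{\binom lk\binom{l+k-2}{k}+\binom{l-2}{k-2}\binom{l+k-3}{k}\right\}(-t)^k .
\end{align*}

\medskip
\centerline{\bf Table B}
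{\small
\begin{align*}
\widehat N_{I_2(p)}(t)&=1-(p-1)t\qquad\qquad (G_2=I_2(6)),\\
\widehat N_{H_3}(t)&=1-14t+21t^2,\\
\widehat N_{F_4}(t)&=1-23t+78t^2-66t^3,\\
\widehat N_{H_4}(t)&=1-59t+248t^2-232t^3,\\
\widehat N_{E_6}(t)&=1-35t+265t^2-770t^3+950t^4-418t^5,\\
\widehat N_{E_7}(t)&=1-62t+715t^2-3212t^3+6721t^4-6578t^5+2431t^6,\\
\widehat N_{E_8}(t)&=1-119t+2016t^2-13104t^3+41223t^4-67137t^5+54418t^6-17342t^7 .
\end{align*}
}

\noindent
{\small By Fact \ref{faces} below, these formulae are restatements of published enumerations. They are due to Chapoton \cite[(34), (46)]{Ch} for $A_l$ and $B_l$, and to Athanasiadis and Tzanaki \cite[Corollary 6.3 and Table 1]{AT} for $D_l$ and the exceptional Weyl groups. For the non-crystallographic types see Armstrong \cite[Figure 5.14]{Ar}. None of these enumerations involves the zeros.}

\section{Appendix II}

For completeness we explain why \eqref{def} is given by the tables. Let $T\subset W$ be the set of reflections, $l_T$ the word length with respect to $T$, and $\gamma$ a Coxeter element. Write $x\le y$ if $l_T(x)+l_T(x^{-1}y)=l_T(y)$, and put $L:=\{x\in W\mid x\le\gamma\}$. This is the lattice of non-crossing partitions of type $P$. Its set of atoms is $T$, and we denote its M\"obius function by $\mu$. The monoid $G_P^{dual+}$ is generated by a copy $\mathbf T$ of $T$, with the relations $r\cdot s=(rsr)\cdot r$ for all $r,s\in T$ with $rs\in L$, where $rsr$ stands for a single generator. We quote two results.

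\smallskip
(a) (Bessis \cite{Be}.) Left divisibility makes $G_P^{dual+}$ a lattice. The element $\gamma$ has a lift whose left divisors are mapped isomorphically onto $L$ by the projection to $W$, and $\deg$ corresponds to $l_T$. In particular, $\lcm(J)$ corresponds to the join $\bigvee J$ in $L$ for every $J\subset\mathbf T$.

\smallskip
(b) (Athanasiadis \cite{At}; see also \cite{Ch}.) Let $f_k^+$ be the number of faces with $k$ vertices in the positive part of the cluster complex of type $P$ (\cite{FZ}). Then $\sum_{x\in L}\mu(1,x)\,t^{l_T(x)}=\sum_k f_k^+(-t)^k$.

\begin{fact}\label{faces}
We have $N_P(t)=\sum_{k=0}^l f_k^+(-t)^k$.
\end{fact}

\begin{proof}
This is the usual crosscut argument (\cite{R}; compare \cite[Appendix III]{IS}). For $x\in L$, let $m(x)$ be the sum of $(-1)^{\#J}$ over the subsets $J\subset T$ with $\bigvee J=x$. Then $\sum_{y\le x}m(y)$ is the sum of $(-1)^{\#J}$ over all sets $J$ of atoms below $x$. It equals $1$ if $x=1$, and $0$ otherwise. Hence $m(x)=\mu(1,x)$. By (a) we have $N_P(t)=\sum_{x\in L}m(x)\,t^{l_T(x)}$, and (b) finishes the proof.
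\end{proof}

\end{document}
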